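\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\title[Coupled martingale transforms of every degree]{Coupled martingale transforms of every degree
and their applications to simplex forms and multiple correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take a product of $n+1$ random variables, each of which ignores one of $n+1$ independent sequences of length $m$,
and study how its expectation changes when the sequences are coupled.
We show that the expectation is a bounded holomorphic function of the coupling strengths on a polydisc whose radius does not depend on $m$.
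This gives a uniform $\ell^1$ estimate when the $m$ steps are coupled separately,
and a martingale transform estimate with constant $O(m^{C\delta})$ when they are coupled successively with strength $\delta$.
The results hold for every $n$, for arbitrary functions, and for arbitrary couplings.
The same method shows that the mean of any nilpotent polynomial multiple correlation sequence changes by a summable amount
when the sequence is restricted to progressions with pairwise coprime steps.
A uniform estimate at $\delta=1$ would contain the dyadic simplex Hilbert transform conjecture, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Discrete-time estimates}
\label{subsecintro}
Kova\v{c} and \v{S}kreb \cite{KS} estimated a martingale transform built from two filtrations on a product space.
Their transform is a probabilistic model of the twisted paraproduct \cite{Kov}.
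The proofs in those papers, and in the extension to hypergraphs by Stip\v{c}i\'{c} \cite{Sti},
combine the Cauchy--Schwarz inequality with telescoping.
The central problem of the area is the boundedness of the \emph{simplex Hilbert transform} of degree $n$,
\begin{equation}\label{eqsimplex}
\mathop{\mathrm{p.v.}}\int_{\mathbb{R}^{n+1}} \prod_{j=0}^{n} F_j(x_0,\ldots,x_{j-1},x_{j+1},\ldots,x_n)\,
\frac{dx_0\cdots dx_n}{x_0+\cdots+x_n} ;
\end{equation}
see the survey \cite{DT}. There the same technique is no longer sufficient.

Let us recall the published results on \eqref{eqsimplex}, truncated to $m$ dyadic scales.
Zorin-Kranich \cite{ZK}, following Tao \cite{Tao}, improved the trivial bound $O(m)$ to $o(m)$.
Durcik, Kova\v{c}, and Thiele \cite{DKT} obtained $O(m^{1-2^{1-n}})$ for a particular tuple of exponents.
Uniform bounds for $n=2$ were recently proved by OpenAI \cite{OAI1}, \cite{OAI2}
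and extended to all Banach exponents by Li, Liu, Wang, and Wu \cite{LLWW}.
The trilinear Hilbert transform, a special case of $n=3$, is treated in \cite{OAI3}.
For large $n$ the known exponent is close to the trivial one, because every application of the Cauchy--Schwarz inequality halves the gain.
We describe a setting in which this loss can be removed in all degrees at once.

Fix positive integers $n,m$ and standard Borel probability spaces $(\Omega_{l,k},\PP_{l,k})$, $0\leq l\leq n$, $0\leq k\leq m$.
We think of $k$ as time and of $x_l=(x_{l,0},\ldots,x_{l,m})$ as the $l$-th sequence.
Put $\PP_k:=\PP_{0,k}\times\cdots\times\PP_{n,k}$.
By a \emph{coupling} at time $k$ we mean a probability measure $\pi_k$ on $\Omega_{0,k}\times\cdots\times\Omega_{n,k}$
that has the same marginal as $\PP_k$ after the deletion of any one of the $n+1$ factors.
An example is the uniform measure on the solutions of $x_{0,k}x_{1,k}\cdots x_{n,k}=1$ in a finite group.
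No group structure will be assumed, and $\pi_k$ may be singular with respect to $\PP_k$.

Take couplings $\pi_0,\ldots,\pi_m$ and complex functions $F_0,\ldots,F_n$ of $(x_0,\ldots,x_n)$ such that $F_j$ does not depend on $x_j$.
The distribution of each $F_j$ is the same under all products of couplings, so the norms $\|F_j\|_{\LL^p}$ are unambiguous.
For $z\in\mathbb{C}^m$ define
\begin{equation}\label{eqlambda}
\Lambda(z) := \int F_0F_1\cdots F_n \ d\Big(\pi_0\times\prod_{k=1}^{m}\big((1-z_k)\PP_k+z_k\pi_k\big)\Big).
\end{equation}
This polynomial is affine in each variable. We call $z_k$ the \emph{strength} of the $k$-th coupling.
The coupling at time $0$ is never altered, and it is allowed to be $\PP_0$.

Given $\delta_1,\ldots,\delta_m\in[0,1]$, write $\delta^{(k)}:=(\delta_1,\ldots,\delta_k,0,\ldots,0)$ and
\begin{equation}\label{eqvariation}
V(\delta_1,\ldots,\delta_m) := \sum_{k=1}^{m}\big|\Lambda(\delta^{(k)})-\Lambda(\delta^{(k-1)})\big| .
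\end{equation}
This quantity has a martingale interpretation.
Integrating $F_0\cdots F_n$ against $\PP_{k+1}\times\cdots\times\PP_m$ produces a process $(M_k)_{k=0}^{m}$,
which is a martingale when all strengths vanish.
Let $\mathbb{Q}$ be the measure in \eqref{eqlambda} with strengths $\delta_1,\ldots,\delta_m$.
Then $\E_{\mathbb{Q}}M_k=\Lambda(\delta^{(k)})$, so \eqref{eqvariation} is the supremum of
$$ \Big|\,\E_{\mathbb{Q}}\sum_{k=1}^{m}K_{k-1}(M_k-M_{k-1})\Big| $$
over deterministic coefficients $|K_k|\leq 1$.
If all strengths equal $1$ and $\pi_k$ is the above example in the group with two elements,
then \eqref{eqvariation} is the dyadic model of \eqref{eqsimplex} with arbitrary signs attached to the scales.

Let $e_1,\ldots,e_m$ be the standard basis of $\mathbb{C}^m$.

\begin{theorem}\label{theoremdiscrete}
Suppose that $1<p_0,\ldots,p_n<\infty$ and $\sum_{j=0}^{n}1/p_j=1$.
There exist constants $\rho>0$ and $C$, depending only on $n$ and the exponents,
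such that the following statements hold whenever $\|F_j\|_{\LL^{p_j}}\leq 1$ for all $j$.
\begin{itemize}
\item[(a)] If $|z_k|\leq\rho$ for all $k$, then $|\Lambda(z)|\leq C$.
\item[(b)] We have
\begin{equation}\label{eqparallel}
\sum_{k=1}^{m}\big|\Lambda(e_k)-\Lambda(0)\big| \leq C .
\end{equation}
\item[(c)] If $0\leq\delta_k\leq\delta\leq 1$ for all $k$, then
\begin{equation}\label{eqsequential}
V(\delta_1,\ldots,\delta_m) \leq C\,\delta\, m^{C\delta} .
\end{equation}
\end{itemize}
\end{theorem}

Estimate \eqref{eqparallel} is the counterpart of the simplex conjecture in which every step is coupled at full strength,
but separately from the others.
Estimate \eqref{eqsequential} concerns the successive couplings of the conjecture itself.
Its exponent tends to $0$ with $\delta$, in every degree.
When $\delta$ is close to $1$ it says nothing beyond the trivial bound, so we fall short of the conjecture;
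see also Section~\ref{secclosing}.
We do obtain a uniform bound if the strengths decay at a very slow rate.

\begin{corollary}\label{cordini}
Suppose that $1\geq\delta_1\geq\cdots\geq\delta_m\geq 0$ and $\sum_{k=1}^{m}\delta_k/k\leq A$.
Under the hypotheses of Theorem~\ref{theoremdiscrete}, the quantity $V(\delta_1,\ldots,\delta_m)$ is bounded in terms of $A$, $n$, and the exponents only.
\end{corollary}

For instance, one can take $\delta_k=(\log(k+2))^{-2}$, whereas the triangle inequality requires $\sum_k\delta_k$ to be bounded.

The strategy of the proof comes from Pisier's theorem on $K$-convexity \cite{Pis},
which rests on the criteria of Beurling \cite{Beu} and Kato \cite{Kato} for the holomorphy of a semigroup.
An arbitrarily small exponential gain for iterated differences is converted there into a sharp bound for a first derivative.
We have no bounds for the relevant operators, so we apply this idea to a single linear functional.
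The exponential gain is obtained by the iterated Cauchy--Schwarz argument familiar from \cite{BNS} and \cite{DKT},
and its losses only affect the constants.
The closest earlier result that we know of is due to Sherstov \cite{She}.
Working with a particular distribution related to set disjointness,
he used iterated differences to approximate multiparty communication protocols by polynomials of low degree.

\subsection{An application to simplex forms}
\label{subsecriesz}
Let $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. Take positive integers $\lambda_1,\lambda_2,\ldots$ with $\lambda_{k+1}\geq 3\lambda_k$
and a number $\delta\in[0,1]$. Consider the Riesz products
$$ R_k(t):=\prod_{i=1}^{k}\big(1+\delta\cos 2\pi\lambda_i t\big), \qquad R_0:=1 . $$
For $\delta>0$ they converge to a singular measure.
Their differences can be used in place of the single-scale pieces of the kernel in \eqref{eqsimplex}.

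\begin{corollary}\label{corriesz}
Let $p_0,\ldots,p_n$ be as in Theorem~\ref{theoremdiscrete}, and let $F_j$ be a function on $\mathbb{T}^{n+1}$ that does not depend on $x_j$. Then
$$ \sum_{k=1}^{m}\Big|\int_{\mathbb{T}^{n+1}}\prod_{j=0}^{n}F_j(x)\,(R_k-R_{k-1})(x_0+\cdots+x_n)\,dx\Big|
\leq C\,\delta\,m^{C\delta}\prod_{j=0}^{n}\|F_j\|_{\LL^{p_j}} , $$
where $C$ depends only on $n$ and the exponents.
\end{corollary}

\subsection{An application to multiple correlation sequences}
\label{subsecergodic}
Estimates for entangled forms are a standard source of quantitative ergodic theorems for commuting transformations \cite{DKST}, \cite{DST}.
Our argument also tolerates polynomial iterates and nilpotent groups.

Let a nilpotent group $G$ act on a probability space $(X,\mu)$ by measure-preserving transformations, and write $gf:=f\circ g^{-1}$.
A \emph{polynomial system} is a tuple $(g_1,\ldots,g_n)$ of maps $\mathbb{Z}\to G$ of the form
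$t\mapsto T_1^{P_1(t)}\cdots T_s^{P_s(t)}$, with $T_i\in G$ and integer-valued polynomials $P_i$.
Bounded functions $f_0,\ldots,f_n$ on $X$ determine the \emph{multiple correlation sequence}
\begin{equation}\label{eqcorrelation}
a(t):=\int_X f_0\prod_{j=1}^{n}g_j(t)f_j\,d\mu .
\end{equation}
For a sequence $u$ we write $\MM\,u(t):=\lim_{N\to\infty}N^{-1}\sum_{t=1}^{N}u(t)$.
Walsh \cite{Wal} proved that the limits
$$ A_{q,r}:=\MM\prod_{j=1}^{n}g_j(qt+r)f_j $$
exist in $\LL^2(X)$.

Take compact metrizable abelian groups $H_1,\ldots,H_m$ and elements $\alpha_k\in H_k$ such that
$\alpha=(\alpha_1,\ldots,\alpha_m)$ generates a dense subgroup of $H_1\times\cdots\times H_m$.
Let $\nu_k$ be a continuous probability density on $H_k$. The analogue of \eqref{eqlambda} is
\begin{equation}\label{eqlambdaerg}
\Lambda(z):=\MM\Big(a(t)\prod_{k=1}^{m}\big(1-z_k+z_k\nu_k(t\alpha_k)\big)\Big) .
\end{equation}
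The mean exists by Walsh's theorem, applied to products with circle rotations, and by uniform approximation with trigonometric polynomials.

\begin{theorem}\label{theoremergodic}
Suppose that $1<p_0,\ldots,p_n\leq\infty$, \,$\sum_{j=0}^{n}1/p_j<1$, and $\|f_j\|_{\LL^{p_j}}\leq 1$ for all $j$.
Then statements \emph{(a)--(c)} of Theorem~\ref{theoremdiscrete} hold for the polynomial \eqref{eqlambdaerg},
with constants that depend only on the exponents and the system $(g_1,\ldots,g_n)$.
\end{theorem}

In particular, the constants do not depend on the action. We single out the following consequences.

\begin{corollary}\label{corergodic}
For each polynomial system there is a constant $C$ with the following property.
Suppose that $|f_j|\leq 1$ for all $j$. If $q_1,q_2,\ldots$ are pairwise coprime positive integers and $r_1,r_2,\ldots$ are any integers, then
\begin{equation}\label{eqcoprime}
\sum_{k}\big|\MM\,a(q_kt+r_k)-\MM\,a(t)\big|\leq C ,
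\qquad
\sum_{k}\big\|A_{q_k,r_k}-A_{1,0}\big\|_{\LL^2}^{2}\leq C .
\end{equation}
If $1,\vartheta_1,\vartheta_2,\ldots$ are real numbers that are linearly independent over the rationals, then
\begin{equation}\label{eqspectrum}
\sum_{k}\big|\MM\big(a(t)e^{2\pi i\vartheta_kt}\big)\big|\leq C .
\end{equation}
\end{corollary}

Thus, there are only $O(1/\varepsilon)$ primes $p$ for which the mean of $a$ on some residue class modulo $p$ differs from $\MM\,a$ by more than $\varepsilon$.
The powers in \eqref{eqcoprime} and \eqref{eqspectrum} cannot be lowered, even for $n=1$ and a single transformation.
Indeed, any convex combination of $m$ characters of $\mathbb{Z}$ is the correlation sequence of a unimodular function,
and one can take the characters $e^{2\pi it/q_k}$ or $e^{-2\pi i\vartheta_kt}$ with equal weights.

\section{Decay of iterated differences}
\label{secdifferences}

Throughout this section $(S_i)_{i\in I}$ is a family of $d=|I|\geq 0$ subsets of $\{1,\ldots,m\}$. They are allowed to overlap.
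For $b\in\{0,1\}^I$ put
$$ \sigma(b):=(-1)^{\sum_{i}b_i}, \qquad U(b):=\bigcup_{i\,:\,b_i=1}S_i , $$
and let $\chi(b)\in\{0,1\}^m$ be the indicator vector of the complement of $U(b)$.
Fix $0<\theta\leq 1/2$ and let the $b_i$ be independent, each being equal to $1$ with probability $\theta$.
We want to show that $\E\,\sigma(b)\Lambda(\chi(b))$ decays exponentially in $d$.
Only $\theta=1/2$ is needed later, but the induction produces other values.

We first describe a pair of independent copies of $b$ in a convenient way. Put
$$ \theta':=\frac{\theta}{2-\theta} . $$
Let $J$ be a random subset of $I$ that contains each index independently with probability $\theta(2-\theta)$.
For $i\in J$ choose independently $\gamma_i\in\{1,2\}$ uniformly and $\beta_i\in\{0,1\}$ equal to $1$ with probability $\theta'$. Define
\begin{equation}\label{eqpair}
(b_i,b_i'):=\left\{\begin{array}{cl}
(0,0) & \textup{ if } i\notin J,\\
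(\beta_i,1) & \textup{ if } i\in J,\ \gamma_i=1,\\
(1,\beta_i) & \textup{ if } i\in J,\ \gamma_i=2.
\end{array}\right.
\end{equation}
The symbols $\sigma(\beta)$, $U(\beta)$, $\chi(\beta)$ will refer to the subfamily $(S_i)_{i\in J}$.
Given $J$ and $\gamma$, we say that a time $k$ has \emph{type} $0$, $1$, $2$, or $3$ when the set
$\{\gamma_i : i\in J,\ k\in S_i\}$ equals $\emptyset$, $\{1\}$, $\{2\}$, or $\{1,2\}$ respectively.
The time $k=0$ always has type $0$.

\begin{lemma}\label{lemmapair}
The vectors $b,b'$ in \eqref{eqpair} are independent and each has the distribution described above. Moreover,
$\sigma(b)\sigma(b')=(-1)^{|J|}\sigma(\beta)$ and the following statements hold.
\begin{itemize}
\item A time of type $0$ belongs to none of the sets $U(b)$, $U(b')$, $U(\beta)$.
\item A time of type $1$ belongs to $U(b')$. It belongs to $U(b)$ if and only if it belongs to $U(\beta)$.
\item A time of type $2$ belongs to $U(b)$. It belongs to $U(b')$ if and only if it belongs to $U(\beta)$.
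\item A time of type $3$ belongs to both $U(b)$ and $U(b')$.
\end{itemize}
\end{lemma}

\begin{proof}
The value $(0,0)$ has probability $1-\theta(2-\theta)=(1-\theta)^2$ and the value $(1,1)$ has probability $\theta(2-\theta)\theta'=\theta^2$.
The two remaining values are equally likely. All other claims can be read off from \eqref{eqpair}.
\end{proof}

Define numbers $\kappa_n(\theta)\in[0,1)$ recursively by
$$ \kappa_0(\theta):=1-2\theta, \qquad
\kappa_n(\theta):=\Big(1-\theta(2-\theta)\big(1-\kappa_{n-1}(\theta')\big)\Big)^{1/2} . $$
They are chosen so that
\begin{equation}\label{eqkappa}
\E\,\sigma(b)=\kappa_0(\theta)^d, \qquad \E\,\kappa_{n-1}(\theta')^{|J|}=\kappa_n(\theta)^{2d} .
\end{equation}

\begin{proposition}\label{propdifferences}
Let $(p_0^*,\ldots,p_n^*)=(2,4,\ldots,2^{n-1},2^n,2^n)$. The polynomial \eqref{eqlambda} satisfies
\begin{equation}\label{eqdifferences}
\big|\E\,\sigma(b)\Lambda(\chi(b))\big| \leq \kappa_n(\theta)^d\prod_{j=0}^{n}\|F_j\|_{\LL^{p_j^*}} .
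\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, simultaneously for all $\theta$, all families of sets, and all couplings.
It is convenient to start from $n=0$ with $p_0^*=1$.
In that case every probability measure counts as a coupling and $F_0$ is a constant, so \eqref{eqdifferences} follows from \eqref{eqkappa}.

Let $n\geq 1$. Write $y=(x_1,\ldots,x_n)$ and $\Phi=F_1\cdots F_n$, and sample $(x_0,y)$ from $\pi_0\times\cdots\times\pi_m$.
Let $u$ be obtained from $x_0$ by replacing $x_{0,k}$ with a fresh sample from $\PP_{0,k}$ for every $k\in U(b)$.
By the definition of a coupling, $(u_k,y_k)$ has law $\PP_k$ for $k\in U(b)$, and it has law $\pi_k$ otherwise. Therefore
$$ \E\,\sigma(b)\Lambda(\chi(b)) = \E\Big(F_0(y)\,\E\big(\sigma(b)\Phi(u,y)\,\big|\,x_0,y\big)\Big) . $$
Let $v$ be obtained from the same $x_0$ using $b'$ and new fresh samples. The Cauchy--Schwarz inequality gives
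\begin{equation}\label{eqcs}
\big|\E\,\sigma(b)\Lambda(\chi(b))\big|^2 \leq \|F_0\|_{\LL^2}^2\ \E\Big(\sigma(b)\sigma(b')\prod_{j=1}^{n}F_j(u,y)\overline{F_j(v,y)}\Big) .
\end{equation}

Realize $(b,b')$ by \eqref{eqpair} and fix $J$ and $\gamma$.
Conditionally on $\beta$, the triples $(u_k,v_k,y_k)$ are independent for different $k$.
By Lemma~\ref{lemmapair}, we have $u_k=v_k=x_{0,k}$ at times of type $0$.
At any other time at least one of $u_k,v_k$ is a fresh sample, so the pair $(u_k,v_k)$ has law $\PP_{0,k}\times\PP_{0,k}$.
Consequently, $(u,v)$ is independent of $\beta$.

Put $\PP_k^*:=\PP_{1,k}\times\cdots\times\PP_{n,k}$, and let $\pi_k(\,\cdot\,|\,s)$ be the law of $y_k$ under $\pi_k$ conditionally on $x_{0,k}=s$. Define
$$ \pi_k^*:=\left\{\begin{array}{cl}
\pi_k(\,\cdot\,|\,u_k) & \textup{ if $k$ has type $0$ or $1$},\\
\pi_k(\,\cdot\,|\,v_k) & \textup{ if $k$ has type $2$},\\
\PP_k^* & \textup{ if $k$ has type $3$}.
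\end{array}\right. $$
Deleting any factor $j\geq 1$ turns $\pi_k$ into a product measure, so $\pi_k^*$ is almost surely a coupling of the remaining $n$ spaces.
Lemma~\ref{lemmapair} shows that, conditionally on $u,v,\beta$, the variables $y_k$ are independent,
with law $\PP_k^*$ for $k\in U(\beta)$ and law $\pi_k^*$ otherwise.

It follows that the conditional expectation given $J,\gamma,u,v$ of the random variable on the right hand side of \eqref{eqcs} equals
$$ (-1)^{|J|}\,\E_\beta\,\sigma(\beta)\Lambda^*(\chi(\beta)) . $$
Here $\Lambda^*$ is the polynomial \eqref{eqlambda} of degree $n-1$ in the sense of \eqref{eqsimplex},
formed with the couplings $\pi_k^*$ and the $n$ functions $F_j(u,\cdot)\overline{F_j(v,\cdot)}$, $1\leq j\leq n$.
By the induction hypothesis, its modulus is at most
$$ \kappa_{n-1}(\theta')^{|J|}\prod_{j=1}^{n}\big\|F_j(u,\cdot)F_j(v,\cdot)\big\|_{\LL^{p_j^*/2}} . $$
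We have $\sum_{j=1}^{n}2/p_j^*=1$, and both $u$ and $v$ have law $\PP_{0,0}\times\cdots\times\PP_{0,m}$.
By H\"{o}lder's inequality, the average of the last product over $(u,v)$ is at most $\prod_{j=1}^{n}\|F_j\|_{\LL^{p_j^*}}^2$.
It remains to average over $J$ and $\gamma$ using \eqref{eqkappa}.
\end{proof}

\section{Proof of Theorem 1}
\label{secdiscrete}

For a polynomial $f$ on $\mathbb{C}^m$ let $\|f\|$ denote the maximum of $|f|$ on the closed unit polydisc.
The following lemma will give part (c). Its proof is a dyadic splitting of the Rademacher--Menshov type,
arranged so that nothing is lost in the leading term.

\begin{lemma}\label{lemmapolydisc}
Let $f$ be affine in each of its $m\leq 2^s$ variables, and suppose that $0\leq\eta_k\leq\eta<1$ for all $k$. Then
\begin{equation}\label{eqpolydisc}
\sum_{k=1}^{m}\big|\partial_kf(\eta_1,\ldots,\eta_{k-1},0,\ldots,0)\big| \leq (1-\eta)^{-s}\,\|f\| .
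\end{equation}
\end{lemma}

\begin{proof}
We can assume that $m=2^s$.
For $j\geq 1$ let $B_j(s)$ be the smallest number such that the left hand side of \eqref{eqpolydisc} is at most $B_j(s)\|f\|$
for all $f$ homogeneous of degree $j$ and all admissible $\eta_k$.
The homogeneous parts of any polynomial $f$ have norms at most $\|f\|$, so it is enough to prove $\sum_{j}B_j(s)\leq(1-\eta)^{-s}$.
Clearly, $B_1(0)=1$ and $B_j(0)=0$ for $j\geq 2$.

Take $f$ homogeneous of degree $j$ in $2^{s+1}$ variables, with $\|f\|=1$.
Split the variables into the first half $z'$ and the second half $z''$.
Write $f=\sum_{i=0}^{j}f_i$, where $f_i$ has degree $i$ in $z'$, and note that $\|f_i\|\leq 1$.
Averaging $f(\omega z',z'')$ over the $j$-th roots of unity $\omega$ gives $\|f_0+f_j\|\leq 1$.
The polynomials $f_0$ and $f_j$ are homogeneous of positive degree and depend on disjoint sets of variables.
Their phases can thus be rotated independently, which yields
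\begin{equation}\label{eqnoloss}
\|f_0\|+\|f_j\|\leq 1 .
\end{equation}

The terms of \eqref{eqpolydisc} with $k\leq 2^s$ involve $f_j$ only, and they add up to at most $B_j(s)\|f_j\|$.
In the remaining terms $z'$ is frozen at $\eta':=(\eta_1,\ldots,\eta_{2^s})$, and $f_j$ does not contribute.
For $1\leq i\leq j-1$ the polynomial $f_i(\eta',\cdot)$ is homogeneous of degree $j-i$ and has norm at most $\eta^i$.
Using \eqref{eqnoloss} we get
$$ B_j(s+1)\leq B_j(s)+\sum_{i=1}^{j-1}\eta^iB_{j-i}(s) . $$
Summation in $j$ gives $\sum_jB_j(s+1)\leq(1-\eta)^{-1}\sum_jB_j(s)$.
\end{proof}

The rest of the argument is independent of the origin of $\Lambda$, and we will use it again in Section~\ref{secergodic}.
Products of vectors are understood coordinatewise.

\begin{proposition}\label{propholomorphic}
Let $\Lambda$ be a polynomial on $\mathbb{C}^m$ that is affine in each variable, and let $0<\kappa<1$. Suppose that
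\begin{equation}\label{eqhypothesis}
\Big|2^{-d}\sum_{b\in\{0,1\}^d}\sigma(b)\Lambda\big(w\chi(b)\big)\Big|\leq\kappa^d
\end{equation}
for all $w\in[0,1]^m$, all $d\geq 0$, and all sets $S_1,\ldots,S_d\subseteq\{1,\ldots,m\}$.
Then statements \emph{(a)--(c)} of Theorem~\ref{theoremdiscrete} hold, with constants depending only on $\kappa$.
\end{proposition}

\begin{proof}
Let $\Lambda_j$ be the homogeneous part of $\Lambda$ of degree $j$. Fix $w\in[0,1]^m$ and put
$$ \varphi(s):=\Lambda(e^{-s}w)=\sum_{j=0}^{m}\Lambda_j(w)e^{-js}, \qquad L(\zeta):=\sum_{j=0}^{m}\frac{\Lambda_j(w)}{\zeta+j} . $$

Take $s\geq 0$ and $h>0$. Choose $S_1,\ldots,S_d$ at random, placing each $k$ in each $S_i$ independently with probability $1-e^{-h}$.
For a fixed $b$ with exactly $i$ nonzero entries, the coordinates of $\chi(b)$ are independent and have mean $e^{-ih}$.
Since $\Lambda$ is affine in each variable, the expectation of $\Lambda(e^{-s}w\chi(b))$ equals $\varphi(s+ih)$.
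Averaging \eqref{eqhypothesis}, with $e^{-s}w$ in place of $w$, and using the binomial formula, we obtain
\begin{equation}\label{eqfinitediff}
\Big|\sum_{j=0}^{m}\Lambda_j(w)\,u_j^d\,e^{-js}\Big|\leq\kappa^d, \qquad\textup{where } u_j:=\frac{1-e^{-jh}}{2} .
\end{equation}

Next, we estimate $L$ in a region that is wider than the right half-plane. Put $c:=\pi^{-1}\log(1/\kappa)$.
Let $\zeta$ have real part $\xi$ and imaginary part $\tau\neq 0$, and suppose that $\xi\geq-c|\tau|$.
Choose $h:=\pi/|\tau|$ and denote $\lambda:=e^{-\xi h}$, so that $e^{-\zeta h}=-\lambda$ and $\lambda\leq 1/\kappa$. Then
$$ 1-e^{-(\zeta+j)h}=1+\lambda-2\lambda u_j . $$
Because $0\leq u_j<1/2$, a geometric series expansion gives
$$ \frac{1}{\zeta+j}=\frac{1}{1+\lambda}\sum_{d=0}^{\infty}\Big(\frac{2\lambda}{1+\lambda}\Big)^d\int_0^hu_j^d\,e^{-js}e^{-\zeta s}\,ds . $$
Multiply this identity by $\Lambda_j(w)$, sum in $j$, and apply \eqref{eqfinitediff}. We have
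$$ \frac{2\lambda\kappa}{1+\lambda}\leq\lambda^{1/2}\kappa\leq\kappa^{1/2}, \qquad \int_0^he^{-\xi s}ds\leq(1+\lambda)h , $$
and hence
\begin{equation}\label{eqresolvent}
|L(\zeta)|\leq\frac{\pi}{(1-\kappa^{1/2})|\tau|} .
\end{equation}
If $\xi\geq 1/2$, then $L(\zeta)=\int_0^\infty\varphi(s)e^{-\zeta s}ds$, and the case $d=0$ of \eqref{eqfinitediff} gives $|L(\zeta)|\leq 2$.

These two estimates show that $L$ is bounded, in terms of $\kappa$ only, on the contour
$$ \Gamma:=\{1-c|\tau|+i\tau \,:\, \tau\in\mathbb{R}\} , $$
which we orient upwards. All poles of $L$ lie to the left of $\Gamma$.
Put $s_0:=(\pi+1)/c$ and take a complex number $s$ with $\mathop{\mathrm{Re}}s=s_0$ and $|\mathop{\mathrm{Im}}s|\leq\pi$.
The function $e^{\zeta s}$ decays exponentially in the sector to the left of $\Gamma$,
and on $\Gamma$ itself we have $|e^{\zeta s}|\leq e^{s_0-|\tau|}$. By the residue theorem,
$$ |\varphi(s)|=\Big|\frac{1}{2\pi i}\int_\Gamma L(\zeta)e^{\zeta s}\,d\zeta\Big|\leq C_1 , $$
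where $C_1$ depends only on $\kappa$.
As $s$ runs through this segment, $e^{-s}$ covers the circle of radius $e^{-s_0}$. Cauchy's estimates now give
\begin{equation}\label{eqrealcube}
|\Lambda_j(w)|\leq C_1e^{js_0} \quad\textup{for all } j\geq 0 \textup{ and } w\in[0,1]^m .
\end{equation}

To pass to complex arguments we use the symmetric $j$-linear form associated with $\Lambda_j$,
$$ \widetilde{\Lambda}_j(w_1,\ldots,w_j)=\frac{1}{j!}\sum_{B\subseteq\{1,\ldots,j\}}(-1)^{j-|B|}\Lambda_j\Big(\sum_{i\in B}w_i\Big) . $$
For $w_1,\ldots,w_j\in[0,1]^m$, Estimate \eqref{eqrealcube} bounds its modulus by
$C_1e^{js_0}2^jj^j/j!\leq C_1(2e^{1+s_0})^j$.
Every point of the unit polydisc can be written as $w_1-w_2+iw_3-iw_4$ with $w_1,\ldots,w_4\in[0,1]^m$, so
$$ \|\Lambda_j\|\leq C_1(8e^{1+s_0})^j . $$
This proves (a) with $\rho:=e^{-1-s_0}/16$ and the bound $2C_1$.
It also proves (b), because $\Lambda(e_k)-\Lambda(0)$ is the coefficient of $z_k$ in $\Lambda_1$,
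and the sum of the moduli of these coefficients is $\|\Lambda_1\|$.

Finally, we turn to (c). First suppose that $\eta:=\delta/\rho\leq 1/2$. Put $f(z):=\Lambda(\rho z)$ and $\eta_k:=\delta_k/\rho$. Then
$$ \Lambda(\delta^{(k)})-\Lambda(\delta^{(k-1)})=\eta_k\,\partial_kf(\eta_1,\ldots,\eta_{k-1},0,\ldots,0) . $$
Since $(1-\eta)^{-1}\leq 4^\eta\leq 2$, Lemma~\ref{lemmapolydisc} yields
$$ V(\delta_1,\ldots,\delta_m)\leq 2C_1\,\eta\,(1-\eta)^{-\lceil\log_2m\rceil}\leq 4C_1\,\eta\,m^{2\eta} . $$
If $\delta>\rho/2$, we only use the bound $|\Lambda|\leq 1$ on $[0,1]^m$, which gives
$V(\delta_1,\ldots,\delta_m)\leq 2\delta m\leq 2\delta m^{2\delta/\rho}$.
\end{proof}

To finish the proof of Theorem~\ref{theoremdiscrete} we need to verify \eqref{eqhypothesis} for the polynomial \eqref{eqlambda}.
The measure $(1-w_k)\PP_k+w_k\pi_k$ is again a coupling, so it is enough to consider $w=(1,\ldots,1)$.
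Choose $0<\varepsilon<1$, depending only on the exponents, so small that
$$ \frac{1}{p_j}=\frac{\varepsilon}{p_j^*}+\frac{1-\varepsilon}{\widetilde{p}_j}, \qquad j=0,\ldots,n , $$
for some finite positive $\widetilde{p}_j$. Necessarily $\sum_j1/\widetilde{p}_j=1$.
The expression inside the modulus in \eqref{eqhypothesis} is a multilinear form in $F_0,\ldots,F_n$.
By H\"{o}lder's inequality its norm is at most $1$ for the exponents $\widetilde{p}_j$.
By Proposition~\ref{propdifferences} its norm is at most $\kappa_n(1/2)^d$ for the exponents $p_j^*$.
The multilinear Riesz--Thorin theorem gives \eqref{eqhypothesis} with $\kappa=\kappa_n(1/2)^\varepsilon$, and Proposition~\ref{propholomorphic} applies.

\section{Proof of Corollaries 2 and 3}

We begin with Corollary~\ref{cordini}. Put $\delta_k:=0$ for $k>m$. Monotonicity gives
$$ \delta_{2^s}\leq 2\sum_{2^{s-1}<k\leq 2^s}\frac{\delta_k}{k} \quad\textup{for } s\geq 1 . $$
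Therefore $\sum_{s\geq 0}\delta_{2^s}\leq 3A$, and in particular $s\delta_{2^s}\leq 3A$ for every $s$.

Consider the terms of \eqref{eqvariation} with $2^s\leq k<2^{s+1}$.
In all of them the earlier times carry the fixed couplings $(1-\delta_i)\PP_i+\delta_i\pi_i$, while the later times carry $\PP_i$.
A product of couplings is a coupling of the product spaces, so all these times can be absorbed into time $0$.
By Theorem~\ref{theoremdiscrete} (c), the terms in question add up to at most
$$ C\delta_{2^s}2^{Cs\delta_{2^s}}\leq C\,2^{3AC}\delta_{2^s} . $$
Summation in $s$ completes the proof.

\smallskip
For Corollary~\ref{corriesz}, normalize $\|F_j\|_{\LL^{p_j}}=1$.
Under the probability density $R_k(x_0+\cdots+x_n)$ any $n$ of the variables are independent and uniform.
H\"{o}lder's inequality therefore bounds the whole sum by $2m$.
After enlarging $C$, this settles the case $\delta>2^{-n-1}$, so we assume that $\delta\leq 2^{-n-1}$.

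Take $\Omega_{l,k}=\mathbb{T}$ for $k\geq 1$ and $\Omega_{l,0}=[0,1]$, with Lebesgue measures.
We denote their points by $\omega_{l,k}$. Let $\pi_0=\PP_0$, and for $k\geq 1$ let $\pi_k$ have the density
$$ 1+\cos 2\pi(\omega_{0,k}+\cdots+\omega_{n,k}) . $$
These measures are couplings. By lacunarity, for any $\omega_{l,1},\ldots,\omega_{l,m}$ the function
$$ t\mapsto\prod_{k=1}^{m}\big(1+\cos 2\pi(\lambda_kt-\omega_{l,k})\big) $$
is a probability density on $\mathbb{T}$.
Let $x_l$ be the value of its quantile function at $\omega_{l,0}$. Then $x_l$ depends on the $l$-th sequence only.
If the couplings have strengths $z_k\in[0,1]$, then integration in the variables $\omega_{l,k}$ shows that $(x_0,\ldots,x_n)$ has the density
$$ \prod_{k=1}^{m}\Big(1+2^{-n-1}z_k\cos 2\pi\lambda_k(x_0+\cdots+x_n)\Big) . $$
In particular, the functions $F_j$ keep their norms when they are viewed as functions of the $\omega_{l,k}$.
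The sum in Corollary~\ref{corriesz} is now exactly $V(2^{n+1}\delta,\ldots,2^{n+1}\delta)$, and we apply Theorem~\ref{theoremdiscrete} (c).

\section{Proof of Theorem 4 and Corollary 5}
\label{secergodic}

We need the notion of complexity from \cite{Wal}. For sequences $g,g'\colon\mathbb{Z}\to G$ and an integer $h$ put
$$ \langle g|g'\rangle_h(t):=g(t)g(t+h)^{-1}g'(t+h) . $$
The \emph{$h$-reduction} of $(g_1,\ldots,g_n)$ is the system
$$ \big(g_1,\ldots,g_{n-1},\langle g_n|1_G\rangle_h,\langle g_n|g_1\rangle_h,\ldots,\langle g_n|g_{n-1}\rangle_h\big) . $$
Two systems are \emph{equivalent} if they consist of the same set of sequences.
A system has complexity $0$ if it is equivalent to $(1_G)$.
It has complexity at most $c\geq 1$ if it is equivalent to a system all of whose reductions have complexity at most $c-1$.
Walsh \cite[Section 4]{Wal} proved that every polynomial system in a nilpotent group has finite complexity.
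Reductions of polynomial systems are polynomial, so all means below exist.

We keep the notation of Section~\ref{secdifferences} and define a real continuous function on $H:=H_1\times\cdots\times H_m$ by
\begin{equation}\label{eqweight}
W(x):=\E\Big(\sigma(b)\prod_{k\notin U(b)}\nu_k(x_k)\Big) .
\end{equation}
For the polynomial \eqref{eqlambdaerg} we have $\E\,\sigma(b)\Lambda(\chi(b))=\MM\big(a(t)W(t\alpha)\big)$.

\begin{proposition}\label{propergodic}
If $(g_1,\ldots,g_n)$ is a polynomial system of complexity at most $c$ and $|f_j|\leq 1$ for all $j$, then
$$ \big|\MM\big(a(t)W(t\alpha)\big)\big|\leq\kappa_c(\theta)^d . $$
\end{proposition}

\begin{proof}
We use induction on $c$, simultaneously for all $\theta$, all families of sets, and all densities $\nu_k$.
If $c=0$, then $a$ is a constant of modulus at most $1$.
The sequence $(t\alpha)$ is equidistributed in $H$, so $\MM\,W(t\alpha)=\int_HW=\E\,\sigma(b)$, and we apply \eqref{eqkappa}.

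Let $c\geq 1$. Passing to an equivalent system only amounts to reordering the functions, multiplying some of them together, or inserting the constant $1$.
We can therefore assume that all reductions of $(g_1,\ldots,g_n)$ have complexity at most $c-1$.
The vectors
$$ u_t:=W(t\alpha)\,g_n(t)^{-1}\Big(f_0\prod_{j=1}^{n-1}g_j(t)f_j\Big)\in\LL^2(X) $$
satisfy $a(t)W(t\alpha)=\int f_nu_t\,d\mu$. The van der Corput inequality gives
\begin{equation}\label{eqvdc}
\big|\MM\big(a(t)W(t\alpha)\big)\big|^2\leq\limsup_{N\to\infty}\frac{2}{N}\sum_{h=1}^{N}\Big(1-\frac{h}{N}\Big)\big|\MM\,\langle u_t,u_{t+h}\rangle\big| .
\end{equation}
Applying $g_n(t)$ to both vectors in the inner product we get
$$ \langle u_t,u_{t+h}\rangle=W(t\alpha)\,W(t\alpha+h\alpha)\,a_h(t) , $$
where $a_h$ is a correlation sequence of the $h$-reduction, formed with the functions $f_j$ and $\overline{f_j}$ for $j<n$.

Introduce the continuous probability densities
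$$ \mu_k(y_k):=\int_{H_k}\nu_k(x_k)\nu_k(x_k+y_k)\,dx_k . $$
Given $J$, $\gamma$, and $y\in H$, define
$$ \nu_k^*:=\left\{\begin{array}{cl}
\nu_k\,\nu_k(\cdot+y_k)/\mu_k(y_k) & \textup{ if $k$ has type $0$},\\
\nu_k & \textup{ if $k$ has type $1$},\\
\nu_k(\cdot+y_k) & \textup{ if $k$ has type $2$},\\
1 & \textup{ if $k$ has type $3$}.
\end{array}\right. $$
If $\mu_k(y_k)=0$, then the numerator in the first line vanishes identically, and we put $\nu_k^*:=1$ instead.
Each $\nu_k^*$ is a continuous probability density.
Let $W^*_{J,\gamma,y}$ be the function \eqref{eqweight} formed with the parameter $\theta'$, the sets $(S_i)_{i\in J}$, and the densities $\nu_k^*$.
Lemma~\ref{lemmapair} gives the identity
$$ W(x)W(x+y)=\E_{J,\gamma}\Big((-1)^{|J|}\,W^*_{J,\gamma,y}(x)\prod_{k\textup{ of type }0}\mu_k(y_k)\Big) , $$
where the product is taken over $k\geq 1$. We take $y=h\alpha$ and apply the induction hypothesis to $a_h$, obtaining
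$$ \big|\MM\,\langle u_t,u_{t+h}\rangle\big|\leq\E_{J,\gamma}\Big(\kappa_{c-1}(\theta')^{|J|}\prod_{k\textup{ of type }0}\mu_k(h\alpha_k)\Big) . $$
The right hand side is a continuous function of $h\alpha\in H$.
By \eqref{eqkappa}, its integral over $H$ equals $\kappa_c(\theta)^{2d}$.
Equidistribution and \eqref{eqvdc} complete the induction.
\end{proof}

Now we can prove Theorem~\ref{theoremergodic}.
Choose $c\geq 1$ that bounds the complexity of the system.
The function $1-w_k+w_k\nu_k$ is again a continuous probability density, so in \eqref{eqhypothesis} it suffices to take $w=(1,\ldots,1)$.
The expression to be estimated is multilinear in $f_0,\ldots,f_n$.
By Proposition~\ref{propergodic} its norm is at most $\kappa_c(1/2)^d$ when all exponents are infinite.
Since $\int_H|W|\leq 1$, H\"{o}lder's inequality shows that its norm is at most $1$ whenever the reciprocals of the exponents add up to $1$.
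Interpolation gives \eqref{eqhypothesis} with
$$ \kappa=\kappa_c(1/2)^{\varepsilon}, \qquad \varepsilon=1-\sum_{j=0}^{n}\frac{1}{p_j}>0 , $$
and we conclude by Proposition~\ref{propholomorphic}.

\smallskip
In Corollary~\ref{corergodic} it is enough to consider finitely many indices $k$.
For \eqref{eqcoprime} take $H_k=\mathbb{Z}/q_k\mathbb{Z}$, \,$\alpha_k=1$, and $\nu_k=q_k\mathbf{1}_{\{r_k\}}$.
The Chinese remainder theorem shows that $\alpha$ generates $H$.
Apply part (b) with $p_0=2$ and $p_1=\cdots=p_n=\infty$ to get
$$ \sum_{k}\Big|\int_Xf_0\,(A_{q_k,r_k}-A_{1,0})\,d\mu\Big|\leq C\|f_0\|_{\LL^2} . $$
This contains the first estimate in \eqref{eqcoprime}.
By duality it also gives $\|\sum_k\pm(A_{q_k,r_k}-A_{1,0})\|_{\LL^2}\leq C$ for every choice of signs.
Squaring and averaging over the signs yields the second estimate.

For \eqref{eqspectrum} take $H_k=\mathbb{T}$, \,$\alpha_k=\vartheta_k$, and $\nu_k(x)=1+\cos(2\pi x+\phi_k)$. Then
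$$ \Lambda(e_k)-\Lambda(0)=\frac{1}{2}e^{i\phi_k}\,\MM\big(a(t)e^{2\pi i\vartheta_kt}\big)+\frac{1}{2}e^{-i\phi_k}\,\MM\big(a(t)e^{-2\pi i\vartheta_kt}\big) . $$
Choose $\phi_k$ so that the two summands have the same argument, and apply part (b) once again.

\section{Additional remarks}
\label{secclosing}

The requirement that each factor ignores one sequence cannot be dropped.
Let all $x_{l,k}$ be uniform signs, let $\pi_k$ be uniform on the set where $t_k:=x_{0,k}\cdots x_{n,k}$ equals $1$, and take $m$ odd.
If $F_0\cdots F_n$ is replaced with the bounded function $\mathop{\mathrm{sgn}}(t_1+\cdots+t_m)$,
then the left hand side of \eqref{eqparallel} is comparable to $m^{1/2}$.

The commutativity of the factors is needed as well. A related failure for ergodic averages appears in \cite{AET}.
Take $n=3$ and the spaces from the previous example. Write an arbitrary $\{-1,1\}$-valued function as $\Psi(\xi,\xi')$,
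where $\xi=(x_1,x_3)$ and $\xi'=(x_0,x_2)$.
Consider a tensor product of copies of $\mathbb{C}^2$, one for each value of $\xi$.
Let $A_\xi$ and $Z_\xi$ be two anticommuting self-adjoint unitaries acting on the copy indexed by $\xi$, and put
$$ B_{\xi'}:=\prod_{\xi\,:\,\Psi(\xi,\xi')=-1}Z_\xi . $$
The unitary-valued functions $F_0=F_2=A_\xi$ and $F_1=F_3=B_{\xi'}$ ignore the required sequences,
while $F_0F_1F_2F_3$ is $\Psi(\xi,\xi')$ times the identity.
Hence, \eqref{eqparallel} has no dimension-free extension to normalized traces of products of matrices.
In the proof of Proposition~\ref{propdifferences}, commutativity is what allows the two copies of each $F_j$ to be merged after \eqref{eqcs}.

Finally, let us explain why the method stops short of the simplex conjecture.
By Hilbert's inequality, the polynomial
$$ f(z_1,z_1',\ldots,z_m,z_m'):=\frac{1}{\pi m}\sum_{i\neq k}\frac{z_iz_k'}{k-i} $$
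satisfies $\|f\|\leq 1$. If its variables are successively raised from $0$ to $\delta$ in the displayed order,
then the step involving $z_k'$ changes its value by at least $\delta^2(\pi m)^{-1}\log k$.
The total variation is at least a constant multiple of $\delta^2\log m$.
Consequently, for no fixed $\delta>0$ can a bound for \eqref{eqvariation} that is uniform in $m$ be deduced from Theorem~\ref{theoremdiscrete} (a) alone.
For general $n$ we do not know whether such a bound holds.

\end{document}
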